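\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}
\newcommand{\tow}{\rightarrow_w}
\newcommand{\topr}{\rightarrow_p}
\newcommand{\ii}{\mathrm{i}}

\title[Reduced rank estimators under misspecified rank]{A short proof of the limit laws of reduced rank estimators under misspecified cointegration rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficient matrix of a cointegrated autoregression is commonly estimated by reduced rank regression. Holberg and Ditlevsen found the limit distribution of this estimator when the fitted rank is too large and when it is too small. We give a short proof of both theorems. The estimator equals the least squares estimator multiplied on the left by a spectral projection, and the random walk regressors change this projection only by order $1/T$. A rank that is too small therefore reduces to a stationary regression. A rank that is too large is handled by applying the same identity to the part of least squares that the true rank discards. For a rank that is too small, the proof needs a single eigenvalue gap in place of a simple spectrum, as Holberg and Ditlevsen conjectured, and it allows non-zero fourth cumulants.
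\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $Y_t\in\mathbb R^p$ follow the error correction model
\begin{equation}\label{eq:vecm}
\Delta Y_t=\Pi Y_{t-1}+Z_t,\qquad t=1,\dots,T,
\end{equation}
with i.i.d.\ errors $Z_t$ and a matrix $\Pi$ of rank $r$. Reduced rank regression estimates $\Pi$ under a rank $k$ chosen by the user, and $k$ may well differ from $r$. \citet{HD} determined the consequences. For $k>r$ the estimator stays consistent, but its limit in the random walk directions acquires an extra term. For $k<r$ it has an asymptotic bias, with Gaussian fluctuations in the stationary directions.

Their proofs track the generalized eigenvectors that define the estimator. These vectors belong to the space of regressors, where stationary and random walk coordinates have different scales, so the blocks of the eigenvector matrix must be expanded separately and at different rates. The response $\Delta Y_t$ has only one scale. Moving the eigenvalue problem to the space of responses makes those expansions unnecessary.

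\subsection{Literature Review}
The theory for $k=r$ goes back to \citet{J88,J95}, and the form used here is that of \citet{A02a}. Misspecified rank with independent observations was studied by \citet{A02b}. In the cointegrated model, \citet{CRT} find probability limits of the estimators for $k<r$, and \citet{BN} treat tests when the true rank is below the fitted one. The results we reprove are Theorems 3.2 and 3.3 of \citet{HD}, and we know of no proof of them other than theirs.

Our tools are classical. The representation of reduced rank regression as a projection of least squares is found in \citet{I75} and \citet{RV}. The closest use of this point of view with integrated regressors is by \citet{B12}. He works with a singular value decomposition of the least squares estimator and, for known rank, writes the limit as a projection of the least squares limit. Contour integrals for spectral projections are treated by \citet{K95}, and projections for whole groups of eigenvalues were used in asymptotic statistics by \citet{T81}.

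\subsection{Our contribution}
We derive the limit laws for all ranks from one identity, Lemma \ref{lem:left}. For $k\le r$, it shows that the stationary columns of the estimator agree, up to $O_P(T^{-1})$, with a reduced rank regression that omits the random walks. The remaining columns are asymptotically a fixed projection of those of least squares. For $k>r$, a second application of the identity reduces the problem to the continuous mapping theorem.

This replaces the blockwise eigenvector expansions of \citet{HD}, their appeals to the Davis--Kahan theorem, and their lemmas on derivatives of individual eigenprojections. The only perturbation theory we need is continuity of eigenvalues and Cauchy's formula. The delta method is still used once, and the derivative it requires is a single residue calculation.

The argument also gives somewhat more. For a fitted rank $m<r$ it needs only a gap between the $m$th and $(m+1)$st population eigenvalues, which confirms the conjecture made after Assumption 3.1 of \citet{HD}. It needs no condition on fourth cumulants, and it identifies the joint law of all four blocks. No lemma of \citet{HD} is assumed. In particular we prove that the limiting random eigenvalues are almost surely distinct, a fact used there without proof.

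\subsection{Organization}
Section \ref{sec:pre} sets up the model and records the limits of the sample moments. The theorems are stated in Section \ref{sec:asymp}, discussed in Section \ref{sec:con} and proved in Section \ref{sec:proofs}. The Appendix proves the two preliminary lemmas, neither of which involves the estimators.

\subsection{Notation}
We write $M^\top$ for the transpose, $(M;M')$ for $M$ stacked above $M'$, and $\vect$ for stacking of columns. The symbols $\tow$ and $\topr$ denote weak convergence and convergence in probability as $T\to\infty$. With $n=p-r$, a $p\times p$ matrix is split after row and column $r$ into blocks $M_{11},M_{12},M_{21},M_{22}$. Its first $r$ columns form $M_{\cdot1}$ and its last $n$ columns form $M_{\cdot2}$. Block indices are raised when convenient, and blocks of size $n$ are absent if $n=0$.

For symmetric $M$ and positive definite $N$, the \emph{eigenpairs of $(M,N)$} are numbers $\rho_1\ge\rho_2\ge\cdots$ and a basis $c_1,c_2,\dots$ with $Mc_i=\rho_iNc_i$ and $c_i^\top Nc_j=\delta_{ij}$. They satisfy $\sum_ic_ic_i^\top=N^{-1}$.

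\section{Preliminaries}\label{sec:pre}

The errors in \eqref{eq:vecm} have mean zero, positive definite covariance and finite fourth moments, and they are independent of $Y_0$. Write $\Pi=\alpha\beta^\top$ with $\alpha,\beta\in\mathbb R^{p\times r}$ of rank $r\ge1$. Let the $n$ columns of $\alpha_\perp$ and $\beta_\perp$ span the respective orthogonal complements. The usual $I(1)$ conditions are in force throughout.

\begin{assumption}
The polynomial $\det((1-\zeta)I_p-\zeta\Pi)$ has a root of multiplicity $n$ at $\zeta=1$ and no other root with $|\zeta|\le1$. The matrix $\alpha_\perp^\top\beta_\perp$ is invertible.
\end{assumption}

Then $Q=(\beta,\alpha_\perp)^\top$ is invertible, and $X_t=QY_t$ and $U_t=QZ_t$ satisfy
\[
\Delta X_t=\Gamma X_{t-1}+U_t,\qquad \Gamma=\diag(A,0),\qquad A=\beta^\top\alpha .
\]
With $\Phi=I_r+A$, the polynomial above is $(1-\zeta)^n\det(I_r-\zeta\Phi)$. Hence $\Phi$ has spectral radius less than one and $A$ is invertible. Put $y_t=\Delta X_t$, and split $X_{t-1}=(x_t;z_t)$ and $U_t=(U_{1t};U_{2t})$ after coordinate $r$. The model becomes
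\begin{equation}\label{eq:rec}
y_t=\Gamma_{\cdot1}x_t+U_t,\qquad x_{t+1}=\Phi x_t+U_{1t},\qquad z_{t+1}=z_t+U_{2t}.
\end{equation}

For two series let $S_{ab}=T^{-1}\sum_{t=1}^Ta_tb_t^\top$, where the subscript $X$ stands for $X_{t-1}$. Let $\tilde X_t=(y_t;x_t)$ and $\tilde S=S_{\tilde X\tilde X}$. With $\Sigma_U=\Cov(U_t)$, the stationary version of $\tilde X_t$ has a covariance matrix $\tilde\Sigma$ with blocks
\[
\Sigma_{xx}=\sum_{s\ge0}\Phi^s\Sigma_U^{11}(\Phi^\top)^s,\qquad
\Sigma_{yx}=\Gamma_{\cdot1}\Sigma_{xx},\qquad
\Sigma_{yy}=\Sigma_U+\Gamma_{\cdot1}\Sigma_{xx}\Gamma_{\cdot1}^\top .
\]
These are $\Sigma_X^{11}$, $\Sigma_{\Delta XX}$ and $\Sigma_{\Delta X}$ in \citet{HD}. Let $\gamma_k=\mathbb E(\tilde X_0\tilde X_k^\top)$ for the stationary version, let $\mathcal K$ be the matrix with $\mathcal K\vect M=\vect M^\top$, and put
\[
\Xi=(I+\mathcal K)\sum_{k\in\mathbb Z}\gamma_k\otimes\gamma_k .
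\]

The first lemma collects standard limits; compare \citet{CW} and \citet{R89}.

\begin{lemma}\label{lem:mom}
There are a Brownian motion $W=(W_1;W_2)$ with covariance $\Sigma_U$ and random matrices $V=(V_{11};V_{21})$ and $\Psi$, all jointly centred Gaussian, such that
\[
\bigl(T^{1/2}S_{Ux},\ S_{Uz},\ T^{-1}S_{zz},\ T^{1/2}(\tilde S-\tilde\Sigma)\bigr)\tow(V,J,B,\Psi),
\]
where
\[
J=(J_{12};J_{22})=\int_0^1dW\,W_2^\top,\qquad B=\int_0^1W_2W_2^\top\,ds .
\]
Moreover $S_{xz}=O_P(1)$ and $\Cov(\vect V)=\Sigma_{xx}\otimes\Sigma_U$. If all fourth cumulants of $U_t$ vanish, then $\Cov(\vect\Psi)=\Xi$.
\end{lemma}

The blocks of $\Psi$ are labelled like those of $\tilde\Sigma$, and are given explicitly in \eqref{eq:Psi}. The second lemma ensures that the limits below are well defined.

\begin{lemma}\label{lem:simple}
Almost surely $B$ is positive definite and the eigenvalues of the pair $(J_{22}^\top(\Sigma_U^{22})^{-1}J_{22},\,B)$ are positive and distinct.
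\end{lemma}

\section{Asymptotic Distributions of Reduced Rank Estimators}\label{sec:asymp}

Let $(\hat\lambda_i,\hat g_i)_{i\le p}$ be the eigenpairs of $(S_{Xy}S_{yy}^{-1}S_{yX},\,S_{XX})$. The estimator of rank $k$ is
\[
\hat\Gamma_k=S_{yX}\sum_{i\le k}\hat g_i\hat g_i^\top ,
\]
and $\hat\Gamma:=\hat\Gamma_p=S_{yX}S_{XX}^{-1}$ is least squares. The limits involve two further sets of eigenpairs:
\[
(\lambda_i,g_i)_{i\le r}\ \text{ of }\ (\Sigma_{xy}\Sigma_{yy}^{-1}\Sigma_{yx},\,\Sigma_{xx}),\qquad
(\mu_j,v_j)_{j\le n}\ \text{ of }\ (J_{22}^\top(\Sigma_U^{22})^{-1}J_{22},\,B).
\]
The $g_i$ and $v_j$ are the columns of $G_{11}$ and $G_{22}$ in \citet{HD}. Since $A$ is invertible, $\lambda_r>0$, and we set $\lambda_{r+1}=0$. Finally, put
\[
D_T=\diag(T^{1/2}I_r,\,TI_n),\qquad
\tilde J_{22}=\Sigma_U^{12}(\Sigma_U^{22})^{-1}J_{22},\qquad
\tilde J_{12}=J_{12}-\tilde J_{22}.
\]
Every convergence in this section holds jointly with that of Lemma \ref{lem:mom}, and hence jointly over the ranks.

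\subsection{Correctly Specified Rank}
The following theorem of \citet{A02a} is obtained on the way to the other two.

\begin{theorem}\label{thm:true}
We have
\[
(\hat\Gamma_r-\Gamma)D_T\tow
\begin{pmatrix}V_{11}\Sigma_{xx}^{-1}&\tilde J_{12}B^{-1}\\ V_{21}\Sigma_{xx}^{-1}&0\end{pmatrix}.
\]
\end{theorem}

\subsection{Overestimated Rank}
Surplus rank changes the limit only in the last $n$ columns. This is Theorem 3.2 of \citet{HD}.

\begin{theorem}\label{thm:over}
Let $1\le m\le n$ and $P_m=\sum_{j\le m}v_jv_j^\top$. Then
\[
(\hat\Gamma_{r+m}-\Gamma)D_T\tow
\begin{pmatrix}V_{11}\Sigma_{xx}^{-1}&\tilde J_{12}B^{-1}+\tilde J_{22}P_m\\ V_{21}\Sigma_{xx}^{-1}&J_{22}P_m\end{pmatrix}.
\]
\end{theorem}

\subsection{Underestimated Rank}
Fix $1\le m<r$ with $\lambda_m>\lambda_{m+1}$. Put $L_i=g_ig_i^\top$ and $H=\Sigma_{xy}\Sigma_{yy}^{-1}$, and let
\[
L=\sum_{i\le m}L_i,\qquad C_m=A\Sigma_{xx}LA^{-1},\qquad b_m=A\Sigma_{xx}L-A .
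\]
The Gaussian part of the limit is built from the following linear functions of $\Psi$:
\begin{align}
\Theta(\zeta)&=\Psi_{xy}H^\top+H\Psi_{yx}-H\Psi_{yy}H^\top-\zeta\Psi_{xx},\notag\\
\dot L&=-L\Psi_{xx}L+\sum_{i\le m<j\le r}\frac{L_i\Theta(\lambda_i)L_j+L_j\Theta(\lambda_i)L_i}{\lambda_i-\lambda_j},\label{eq:Ldot}\\
\tilde V&=(\tilde V_{11};\tilde V_{21})=\Psi_{yx}L+\Sigma_{yx}\dot L .\notag
\end{align}
When $\lambda_1>\dots>\lambda_r$, \citet{HD} express its covariance through the matrices
\begin{align*}
F_i&=\bigl(H\otimes(-H,I_r),\ I_r\otimes(H,-\lambda_iI_r)\bigr),\\
\xi_i&=\sum_{j\ne i}\frac{L_i\otimes L_j+L_j\otimes L_i}{\lambda_i-\lambda_j}\,F_i-(0_{r\times p},L_i)\otimes(0_{r\times p},L_i),\\
\xi&=\sum_{i\le m}\bigl\{(0_{r\times p},L_i)\otimes(I_p,0_{p\times r})+(I_r\otimes\Sigma_{yx})\xi_i\bigr\}.
\end{align*}
The next result contains their Theorem 3.3.

\begin{theorem}\label{thm:under}
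Let $1\le m<r$ and $\lambda_m>\lambda_{m+1}$. Then
\[
\bigl(\hat\Gamma_m-\Gamma-\diag(b_m,0)\bigr)D_T\tow
\begin{pmatrix}\tilde V_{11}&C_m\tilde J_{12}B^{-1}\\ \tilde V_{21}&0\end{pmatrix}.
\]
Here $\tilde V$ is centred Gaussian, and $\tilde V_{21}=V_{21}L$ has covariance $L\Sigma_{xx}L\otimes\Sigma_U^{22}$. If also $\lambda_1>\dots>\lambda_r$ and the fourth cumulants of $U_t$ vanish, then $\vect\tilde V\sim\mathcal N(0,\xi\Xi\xi^\top)$.
\end{theorem}

\begin{remark}
We have corrected two misprints in the arXiv version of \citet{HD}. The bias is defined there as the limit of $\hat\Gamma_m^{11}-\Gamma_{11}$, which is our $b_m$, but the displayed formula has the opposite sign. The display defining $G_{22}$ has $J_{22}$ in place of $J_{22}^\top(\Sigma_U^{22})^{-1}J_{22}$; the latter is the matrix used in their proof.
\end{remark}

\subsection{Asymptotics in the Original Coordinates}
The estimator of $\Pi$ is $\hat\Pi_k=Q^{-1}\hat\Gamma_kQ$. The first $r$ rows of $Q$ are $\beta^\top$, and $Q\alpha=(A;0)$. So for $k\ge r$, and for $m$ as in Theorem \ref{thm:under},
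\[
T^{1/2}(\hat\Pi_k-\Pi)\tow Q^{-1}V\Sigma_{xx}^{-1}\beta^\top,\qquad
T^{1/2}(\hat\Pi_m-\alpha\Sigma_{xx}L\beta^\top)\tow Q^{-1}\tilde V\beta^\top .
\]

\section{Conclusion}\label{sec:con}

All three limit laws come from projecting least squares on the left. For ranks up to $r$ the projection has a deterministic limit, and beyond $r$ it gains a random summand. Since the convergence is joint, it carries over to fixed linear combinations of the estimators covered by the theorems, such as the weighted estimators of \citet{HD} with fixed weights. The gap in Theorem \ref{thm:under} cannot simply be dropped, since $L$ and $b_m$ are not determined when $\lambda_m=\lambda_{m+1}$. As in the original theorems, the dimension and the parameters are held fixed, and no uniformity is claimed.

\section{Proofs}\label{sec:proofs}

Consider $p\times p$ matrices $R=M\Omega^{-1}$ with $M$ positive semidefinite and $\Omega$ positive definite. Such a matrix is diagonalizable, with eigenvalues $\rho_1\ge\dots\ge\rho_p\ge\rho_{p+1}:=0$. We say that $R$ has a \emph{gap at $k$} if $\rho_k>\rho_{k+1}$. In that case let $E_k(R)$ be the projection onto the eigenspaces of $\rho_1,\dots,\rho_k$ along the other eigenspaces. By Cauchy's formula,
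\[
E_k(R)=\frac1{2\pi\ii}\oint(\zeta I_p-R)^{-1}d\zeta
\]
over a circle with $\rho_1,\dots,\rho_k$ inside and the other eigenvalues outside. Eigenvalues are continuous, so the same circle serves for all nearby matrices of this form. Hence \emph{a gap persists under small perturbations, and $E_k$ is Lipschitz near any matrix with a gap at $k$.}

\begin{lemma}\label{lem:left}
Let $N$ and $\Omega$ be positive definite, and let $M=\sum_{i=1}^la_ic_i^\top$ with $a_i\in\mathbb R^p$ and $l\le p$. Suppose that
\[
c_i^\top Nc_j=\delta_{ij},\qquad a_i^\top\Omega^{-1}a_j=\rho_i\delta_{ij},\qquad \rho_1\ge\dots\ge\rho_l .
\]
Then $R=MNM^\top\Omega^{-1}$ has eigenvalues $\rho_1,\dots,\rho_l,0,\dots,0$. If it has a gap at $k$, then
\[
\sum_{i\le k}a_ic_i^\top=E_k(R)M .
\]
\end{lemma}

\begin{proof}
We have $R=\sum_ia_ia_i^\top\Omega^{-1}$. Thus $Ra_i=\rho_ia_i$, and $R$ vanishes on the $\Omega^{-1}$-orthogonal complement of the $a_i$. Since $a_i=0$ exactly when $\rho_i=0$, this gives the eigenvalues. It also shows that $E_k(R)$ fixes $a_i$ for $i\le k$ and annihilates $a_i$ for $i>k$.
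\end{proof}

If $(\rho_i,c_i)$ are the eigenpairs of $(F^\top\Omega^{-1}F,N)$, the hypotheses hold with $a_i=Fc_i$ and $M=FN^{-1}$. So the lemma applies to every reduced rank regression. We use it for the regression of $y_t$ on $X_{t-1}$, for the regression of $y_t$ on $x_t$ alone, and for the population version of the latter.

Let $(\tilde\lambda_i,\tilde g_i)_{i\le r}$ be the eigenpairs of $(S_{xy}S_{yy}^{-1}S_{yx},S_{xx})$, and put
\[
\tilde\Gamma_k=S_{yx}\sum_{i\le k}\tilde g_i\tilde g_i^\top,\qquad \tilde\Gamma=\tilde\Gamma_r=S_{yx}S_{xx}^{-1}.
\]
For the three regressions, the matrices of the lemma are
\[
\hat R=\hat\Gamma S_{XX}\hat\Gamma^\top S_{yy}^{-1},\qquad
\tilde R=\tilde\Gamma S_{xx}\tilde\Gamma^\top S_{yy}^{-1},\qquad
R=\Gamma_{\cdot1}\Sigma_{xx}\Gamma_{\cdot1}^\top\Sigma_{yy}^{-1}.
\]
Whenever the matrix concerned has a gap at $k$,
\begin{equation}\label{eq:left}
\hat\Gamma_k=E_k(\hat R)\hat\Gamma,\qquad
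\tilde\Gamma_k=E_k(\tilde R)\tilde\Gamma,\qquad
\Sigma_{yx}\sum_{i\le k}g_ig_i^\top=E_k(R)\Gamma_{\cdot1}.
\end{equation}

We next record the limit of least squares. Lemma \ref{lem:mom} gives
\[
N_T:=TD_T^{-1}S_{XX}D_T^{-1}\tow N_\infty:=\diag(\Sigma_{xx},B),
\]
and $N_\infty$ is invertible by Lemma \ref{lem:simple}. Thus the inverses we use exist with probability tending to one, and
\begin{equation}\label{eq:ols}
(\hat\Gamma-\Gamma)D_T=(T^{1/2}S_{Ux},\,S_{Uz})N_T^{-1}\tow(V\Sigma_{xx}^{-1},\,JB^{-1}).
\end{equation}
In particular $\hat\Gamma_{\cdot2}=O_P(T^{-1})$, because $\Gamma_{\cdot2}=0$.

Finally, split $J=(\tilde J_{12};0)+\bar J$, where
\[
\bar J=(\tilde J_{22};J_{22})=\Sigma_U^{\cdot2}(\Sigma_U^{22})^{-1}J_{22}.
\]
The last $n$ columns of $\Sigma_U$ and $\Sigma_{yy}$ coincide, so
\begin{equation}\label{eq:Jbar}
\Sigma_{yy}^{-1}\bar J=\bigl(0;\,(\Sigma_U^{22})^{-1}J_{22}\bigr).
\end{equation}

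\begin{lemma}\label{lem:reduce}
Let $1\le k\le r$ and $\lambda_k>\lambda_{k+1}$, and put $C_k=A\Sigma_{xx}\bigl(\sum_{i\le k}g_ig_i^\top\bigr)A^{-1}$. Then, jointly with the limits in Lemma \ref{lem:mom},
\[
\hat\Gamma_k^{\cdot1}=\tilde\Gamma_k+O_P(T^{-1}),\qquad
T\hat\Gamma_k^{\cdot2}\tow(C_k\tilde J_{12}B^{-1};\,0).
\]
\end{lemma}

\begin{proof}
Recall that $\hat\Gamma_{\cdot2}=O_P(T^{-1})$, $S_{xz}=O_P(1)$ and $S_{zz}=O_P(T)$. The normal equation $S_{yx}=\hat\Gamma_{\cdot1}S_{xx}+\hat\Gamma_{\cdot2}S_{zx}$ gives
\begin{equation}\label{eq:short}
\hat\Gamma_{\cdot1}=\tilde\Gamma+O_P(T^{-1}).
\end{equation}
In the block expansion of $\hat\Gamma S_{XX}\hat\Gamma^\top$, every term containing $\hat\Gamma_{\cdot2}$ is $O_P(T^{-1})$. Therefore
\[
\hat R=\tilde R+O_P(T^{-1}).
\]
Both matrices converge in probability to $R$, which has a gap at $k$. Hence
\[
E_k(\hat R)=E_k(\tilde R)+O_P(T^{-1})\topr E_k(R).
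\]
Together with \eqref{eq:left}, \eqref{eq:ols} and \eqref{eq:short}, this proves the first claim and shows that $T\hat\Gamma_k^{\cdot2}\tow E_k(R)JB^{-1}$.

It remains to compute $E_k(R)J$. Since $\Gamma_{\cdot1}=(A;0)$, equation \eqref{eq:Jbar} gives $R\bar J=0$, and so $E_k(R)\bar J=0$. The other summand of $J$ is $\Gamma_{\cdot1}A^{-1}\tilde J_{12}$. By the last identity in \eqref{eq:left}, $E_k(R)$ maps it to $(C_k\tilde J_{12};0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}]
Take $k=r$ in Lemma \ref{lem:reduce}, so that $C_r=I_r$ and $\tilde\Gamma_r=\tilde\Gamma$. By \eqref{eq:short}, $\hat\Gamma_r^{\cdot1}=\hat\Gamma_{\cdot1}+O_P(T^{-1})$, and \eqref{eq:ols} gives the limit of these columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:over}]
Let $M_T=(\hat\Gamma-\hat\Gamma_r)D_T$. Subtracting the jointly valid limits in \eqref{eq:ols} and Theorem \ref{thm:true} gives $M_T\tow M_\infty:=(0,\bar JB^{-1})$. Now
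\[
M_T=\sum_{j\le n}\bigl(T^{1/2}S_{yX}\hat g_{r+j}\bigr)\bigl(T^{-1/2}D_T\hat g_{r+j}\bigr)^\top,\qquad
M_\infty=\sum_{j\le n}(\bar Jv_j)\,(0;v_j)^\top .
\]
Both expansions satisfy the hypotheses of Lemma \ref{lem:left}. The first does so with $(N,\Omega)=(N_T,S_{yy})$ and $\rho_j=T\hat\lambda_{r+j}$, by the definition of the $\hat g_i$. The second does so with $(N,\Omega)=(N_\infty,\Sigma_{yy})$ and $\rho_j=\mu_j$, because \eqref{eq:Jbar} gives $\bar J^\top\Sigma_{yy}^{-1}\bar J=J_{22}^\top(\Sigma_U^{22})^{-1}J_{22}$.

The first $m$ terms of the two expansions add up to $(\hat\Gamma_{r+m}-\hat\Gamma_r)D_T$ and $(0,\bar JP_m)$, respectively. By Lemma \ref{lem:simple}, $M_\infty N_\infty M_\infty^\top\Sigma_{yy}^{-1}$ almost surely has a gap at $m$. Having a gap is an open condition, so $M_TN_TM_T^\top S_{yy}^{-1}$ has one with probability tending to one. On that event, Lemma \ref{lem:left} gives
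\[
(\hat\Gamma_{r+m}-\hat\Gamma_r)D_T=E_m\bigl(M_TN_TM_T^\top S_{yy}^{-1}\bigr)M_T .
\]
By the continuous mapping theorem, this converges weakly to
\[
E_m\bigl(M_\infty N_\infty M_\infty^\top\Sigma_{yy}^{-1}\bigr)M_\infty=(0,\bar JP_m),
\]
jointly with the convergence in Theorem \ref{thm:true}. Adding the two limits completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:under}]
Lemma \ref{lem:reduce} gives the last $n$ columns, and allows us to replace the first $r$ columns by $\tilde\Gamma_m=S_{yx}\tilde L$, where $\tilde L=\sum_{i\le m}\tilde g_i\tilde g_i^\top$. The definition of the eigenpairs gives
\[
(\zeta S_{xx}-S_{xy}S_{yy}^{-1}S_{yx})^{-1}=\sum_{i\le r}\frac{\tilde g_i\tilde g_i^\top}{\zeta-\tilde\lambda_i}.
\]
Fix a circle with $\lambda_1,\dots,\lambda_m$ inside and $\lambda_{m+1},\dots,\lambda_r$ outside. For $\tilde S$ near $\tilde\Sigma$ we then have
\[
\tilde L=\frac1{2\pi\ii}\oint(\zeta S_{xx}-S_{xy}S_{yy}^{-1}S_{yx})^{-1}d\zeta .
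\]
This is a smooth function of $\tilde S$, with value $L$ at $\tilde\Sigma$. At that point, the derivative in the direction $\Psi$ of the matrix being inverted is $-\Theta(\zeta)$. The delta method therefore yields
\[
T^{1/2}(\tilde L-L)\tow\sum_{i,j\le r}L_i\left(\frac1{2\pi\ii}\oint\frac{\Theta(\zeta)\,d\zeta}{(\zeta-\lambda_i)(\zeta-\lambda_j)}\right)L_j .
\]
The function $\Theta$ is affine with slope $-\Psi_{xx}$. So the term in parentheses, which is symmetric in $i$ and $j$, equals
\[
\begin{cases}
-\Psi_{xx}&\text{if } i,j\le m,\ \text{whether or not }\lambda_i=\lambda_j,\\
\Theta(\lambda_i)/(\lambda_i-\lambda_j)&\text{if } i\le m<j,\\
0&\text{if } i,j>m.
\end{cases}
\]
The limit is thus $\dot L$, and
\[
T^{1/2}(\tilde\Gamma_m-\Sigma_{yx}L)\tow\Psi_{yx}L+\Sigma_{yx}\dot L=\tilde V .
\]
Since $\Sigma_{yx}L=\Gamma_{\cdot1}+(b_m;0)$, this is the asserted convergence. The matrix $\tilde V$ is linear in $\Psi$, hence centred Gaussian. The last $n$ rows of $\Sigma_{yx}$ vanish and those of $S_{yx}$ agree with those of $S_{Ux}$. So $\tilde V_{21}=V_{21}L$, which has the stated covariance.

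For the final claim we only have to vectorize. Let the $\lambda_i$ be distinct. Using $\Theta(\lambda_i)-\Theta(\lambda_j)=-(\lambda_i-\lambda_j)\Psi_{xx}$ for $i,j\le m$, we can rewrite \eqref{eq:Ldot} as
\[
\dot L=\sum_{i\le m}\Bigl\{\sum_{j\ne i}\frac{L_i\Theta(\lambda_i)L_j+L_j\Theta(\lambda_i)L_i}{\lambda_i-\lambda_j}-L_i\Psi_{xx}L_i\Bigr\}.
\]
Also
\[
\Theta(\lambda_i)=(-H,I_r)\Psi(H,0)^\top+(H,-\lambda_iI_r)\Psi(0,I_r)^\top .
\]
The rule $\vect(M\Psi N^\top)=(N\otimes M)\vect\Psi$ now gives, in turn, $\vect\Theta(\lambda_i)=F_i\vect\Psi$, then $\vect\dot L=\sum_{i\le m}\xi_i\vect\Psi$, and then $\vect\tilde V=\xi\vect\Psi$. When the fourth cumulants vanish, $\Cov(\vect\Psi)=\Xi$ by Lemma \ref{lem:mom}.
\end{proof}

\appendix

\section{Auxiliary results}

We use two general limit theorems. Let $(\eta_t)$ be a stationary, ergodic, square integrable sequence of vector martingale differences, and let $\mathcal M_T(s)=T^{-1/2}\sum_{1\le t\le Ts}\eta_t$. First, $\mathcal M_T$ converges weakly to a Brownian motion $\mathcal M$ with covariance $\Cov(\eta_1)$. This is the vector form of Theorem 23.1 of \citet{Bi}. Second, the $\mathcal M_T$ are martingales bounded in $L^2$, so by Theorem 2.2 of \citet{KP} the convergence holds jointly with
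\[
\int_0^1\mathcal M_T(s-)\,d\mathcal M_T(s)^\top\tow\int_0^1\mathcal M\,d\mathcal M^\top .
\]

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Extend $(U_t)$ to an i.i.d.\ sequence indexed by $\mathbb Z$, and let $x_t^*=\sum_{s\ge0}\Phi^sU_{1,t-1-s}$. Apply the two theorems to the entries of
\[
\eta_t=\bigl(U_t,\ U_tx_t^{*\top},\ U_tU_t^\top-\Sigma_U\bigr).
\]
Let $W$ be the first component of $\mathcal M$, and let $V$ and $\Upsilon$ be the values of the other two at time one. Then $\Cov(\vect V)=\Cov(x_t^*\otimes U_t)=\Sigma_{xx}\otimes\Sigma_U$. Since $x_t-x_t^*=\Phi^{t-1}(x_1-x_1^*)$, replacing $x_t^*$ by $x_t$ changes $\sum_tU_tx_t^{*\top}$ by $O_P(1)$. The initial value $z_1$ contributes $o_P(1)$ to $S_{Uz}$ and to $T^{-1}S_{zz}$. Thus
\[
\bigl(T^{1/2}S_{Ux},\ T^{1/2}(S_{UU}-\Sigma_U),\ S_{Uz},\ T^{-1}S_{zz}\bigr)\tow(V,\Upsilon,J,B).
\]
Averaging $x_{t+1}z_{t+1}^\top$ and $x_{t+1}x_{t+1}^\top$ over $t$ and using \eqref{eq:rec}, we get
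\begin{align*}
S_{xz}-\Phi S_{xz}&=S_{UU}^{12}+S_{U_1z}+\Phi S_{xU_2}-T^{-1}(x_{T+1}z_{T+1}^\top-x_1z_1^\top),\\
S_{xx}-\Phi S_{xx}\Phi^\top&=S_{UU}^{11}+S_{U_1x}\Phi^\top+\Phi S_{xU_1}-T^{-1}(x_{T+1}x_{T+1}^\top-x_1x_1^\top).
\end{align*}
The first right side is $O_P(1)$ and $I_r-\Phi$ is invertible, so $S_{xz}=O_P(1)$. The map $M\mapsto M-\Phi M\Phi^\top$ is invertible and sends $\Sigma_{xx}$ to $\Sigma_U^{11}$. The second identity and $y_t=\Gamma_{\cdot1}x_t+U_t$ therefore give the joint convergence of $T^{1/2}(\tilde S-\tilde\Sigma)$ to the symmetric matrix $\Psi$ with blocks
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi_{xx}&=\sum_{s\ge0}\Phi^s(\Upsilon_{11}+V_{11}\Phi^\top+\Phi V_{11}^\top)(\Phi^\top)^s,\\
\Psi_{yx}&=V+\Gamma_{\cdot1}\Psi_{xx},\\
\Psi_{yy}&=\Upsilon+V\Gamma_{\cdot1}^\top+\Gamma_{\cdot1}V^\top+\Gamma_{\cdot1}\Psi_{xx}\Gamma_{\cdot1}^\top .
\end{aligned}
\end{equation}

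The law of $\Psi$ does not depend on the initial value, so we may compute its covariance with $x_t=x_t^*$. Then $T^{1/2}(\tilde S-\tilde\Sigma)$ is a fixed linear function of $\mathcal M_T(1)$, up to a boundary term of order $T^{-1/2}$ in $L^2$. As $\mathcal M_T(1)$ and $\mathcal M(1)$ have the same covariance,
\[
\Cov(\vect\Psi)=\lim_{T\to\infty}T\Cov(\vect\tilde S).
\]
If the fourth cumulants of $U_t$ vanish, then by multilinearity so do those of the linear process $\tilde X_t$. Consequently
\[
\Cov(\tilde X_0\otimes\tilde X_0,\ \tilde X_k\otimes\tilde X_k)=(I+\mathcal K)(\gamma_k\otimes\gamma_k).
\]
These matrices decay geometrically in $|k|$, so the limit above is their sum $\Xi$.
\end{proof}

The next proof adapts the discriminant argument of \citet{O73} to Brownian paths.

\begin{proof}[Proof of Lemma \ref{lem:simple}]
For an $n$-dimensional continuous semimartingale $w$, put $\mathcal J(w)=\int_0^1dw\,w^\top$ and $\mathcal B(w)=\int_0^1ww^\top ds$. Define
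\[
q(w)=\det\mathcal J\cdot\det\mathcal B\cdot\disc\bigl((\Sigma_U^{22})^{-1}\mathcal J\adj(\mathcal B)\mathcal J^\top\bigr).
\]
Here $\adj$ is the adjugate, and $\disc$ is the discriminant of the characteristic polynomial, equal to $1$ if $n=1$. Then $q$ is a homogeneous polynomial in the entries of $(\mathcal J,\mathcal B)$. The eigenvalues in the lemma are those of $(\Sigma_U^{22})^{-1}J_{22}B^{-1}J_{22}^\top$, so it suffices to show that $q(W_2)\ne0$ almost surely.

For the path $u(s)=(s,s^2,\dots,s^n)^\top$ we have $\mathcal B_{ij}=1/(i+j+1)$ and $\mathcal J_{ij}=i/(i+j)$. Up to scaling of rows these are Cauchy matrices, so both are invertible. Replacing $u$ by $Mu$, with $M$ invertible, turns $\mathcal J\mathcal B^{-1}\mathcal J^\top$ into $M\mathcal J\mathcal B^{-1}\mathcal J^\top M^\top$, which can be any positive definite matrix. Hence there is a polynomial path $u$ with $u(0)=0$ and $q(u)\ne0$.

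The matrices $\mathcal J(W_2+cu)$ and $\mathcal B(W_2+cu)$ are quadratic in $c\in\mathbb R$, with leading coefficients $\mathcal J(u)$ and $\mathcal B(u)$. By homogeneity, $q(W_2+cu)$ is a polynomial in $c$ with leading coefficient $q(u)\neq0$, so it has finitely many zeros. By Fubini's theorem there is a fixed $c$ such that $q(W_2+cu)\ne0$ almost surely. By the Cameron--Martin theorem, $W_2+cu$ has the law of $W_2$ under an equivalent probability measure. An equivalent change of measure alters neither null sets nor It\^o integrals, so $q(W_2)\ne0$ almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anderson(2002a)]{A02a}
T.~W. Anderson. Reduced rank regression in cointegrated models. \emph{Journal of Econometrics}, 106:203--216, 2002a.

\bibitem[Anderson(2002b)]{A02b}
T.~W. Anderson. Specification and misspecification in reduced rank regression. \emph{Sankhy\=a, Series A}, 64:193--205, 2002b.

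\bibitem[Bauer(2012)]{B12}
D.~Bauer. Asymptotic distribution of estimators in reduced rank regression settings when the regressors are integrated. arXiv:1211.1439, 2012.

\bibitem[Bernstein and Nielsen(2019)]{BN}
D.~H. Bernstein and B.~Nielsen. Asymptotic theory for cointegration analysis when the cointegration rank is deficient. \emph{Econometrics}, 7(1):6, 2019.

\bibitem[Billingsley(1968)]{Bi}
P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.

\bibitem[Cavaliere et~al.(2012)]{CRT}
G.~Cavaliere, A.~Rahbek and A.~M.~R. Taylor. Bootstrap determination of the co-integration rank in vector autoregressive models. \emph{Econometrica}, 80:1721--1740, 2012.

\bibitem[Chan and Wei(1988)]{CW}
N.~H. Chan and C.~Z. Wei. Limiting distributions of least squares estimates of unstable autoregressive processes. \emph{Annals of Statistics}, 16:367--401, 1988.

\bibitem[Holberg and Ditlevsen(2022)]{HD}
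C.~Holberg and S.~Ditlevsen. Weighted reduced rank estimators under cointegration rank uncertainty. arXiv:2208.04779, 2022.

\bibitem[Izenman(1975)]{I75}
A.~J. Izenman. Reduced-rank regression for the multivariate linear model. \emph{Journal of Multivariate Analysis}, 5:248--264, 1975.

\bibitem[Johansen(1988)]{J88}
S.~Johansen. Statistical analysis of cointegration vectors. \emph{Journal of Economic Dynamics and Control}, 12:231--254, 1988.

\bibitem[Johansen(1995)]{J95}
S.~Johansen. \emph{Likelihood-Based Inference in Cointegrated Vector Autoregressive Models}. Oxford University Press, 1995.

\bibitem[Kato(1995)]{K95}
T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1995.

\bibitem[Kurtz and Protter(1991)]{KP}
T.~G. Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Annals of Probability}, 19:1035--1070, 1991.

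\bibitem[Okamoto(1973)]{O73}
M.~Okamoto. Distinctness of the eigenvalues of a quadratic form in a multivariate sample. \emph{Annals of Statistics}, 1:763--765, 1973.

\bibitem[Reinsel and Velu(1998)]{RV}
G.~C. Reinsel and R.~P. Velu. \emph{Multivariate Reduced-Rank Regression}. Springer, 1998.

\bibitem[Roy(1989)]{R89}
R.~Roy. Asymptotic covariance structure of serial correlations in multivariate time series. \emph{Biometrika}, 76:824--827, 1989.

\bibitem[Tyler(1981)]{T81}
D.~E. Tyler. Asymptotic inference for eigenvectors. \emph{Annals of Statistics}, 9:725--736, 1981.

\end{thebibliography}

\end{document}
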